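\documentclass[12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dc}{\mathscr{D}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\Shi}{Shi}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\h}{ht}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Short proofs of flag-accuracy]{Short proofs of flag-accuracy for reflection, Shi and Catalan arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

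\begin{document}

\begin{abstract}
M\"ucksch, R\"ohrle and Tran showed that five notions of freeness, among them ind-flag-accuracy, agree for irreducible reflection arrangements other than that of $G_{31}$. Their proof rests on a computer verification of inductive freeness for the exceptional Coxeter groups. We give a proof that can be checked by hand. Its main step is a short, case-free argument that all restrictions of Weyl arrangements are inductively free.

We also derive their theorem on extended Shi and Catalan arrangements from a single bijection of lattice points. This works in every Dynkin type, and so proves their conjecture that all extended Catalan arrangements are flag-accurate.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

A restriction of a free arrangement need not be free, and when it is, its exponents need not occur among the original ones. The following notions from \cite{MR,MRT} describe arrangements with especially well-behaved restrictions.

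\begin{definition}
Let $\Ac$ be a free $\ell$-arrangement with exponents $e_1\le\dots\le e_\ell$. It is \emph{accurate} if there are flats $X_1,\dots,X_\ell$, with $\dim X_d=d$, such that each $\Ac^{X_d}$ is free with exponents $(e_1,\dots,e_d)$. It is \emph{flag-accurate} if one can choose $X_1\subset\dots\subset X_\ell$, and \emph{ind-flag-accurate} if moreover all $\Ac^{X_d}$ can be taken inductively free.

An arrangement is \emph{divisionally free} \cite{Abe16} if it has a complete flag of flats along which each $\chi(\Ac^{X_d},t)$ divides the next.
\end{definition}

We reprove the principal result of \cite{MRT} on reflection arrangements. References to that paper use the numbering of its first arXiv version.

\begin{theorem}[{\cite[Thm.~1.4]{MRT}}]\label{thm:refl}
Let $\Ac$ be the arrangement of an irreducible complex reflection group $G\ne G_{31}$. The following properties of $\Ac$ are equivalent:
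\begin{itemize}
\item[(i)] accuracy;
\item[(ii)] flag-accuracy;
\item[(iii)] ind-flag-accuracy;
\item[(iv)] divisional freeness;
\item[(v)] inductive freeness.
\end{itemize}
They fail exactly for $G(r,r,\ell)$ with $r,\ell\ge3$ and for $G_{24},G_{27},G_{29},G_{33},G_{34}$.
\end{theorem}

\begin{corollary}[{\cite[Cor.~1.7]{MRT}}]\label{cor:cox}
Every Coxeter arrangement is ind-flag-accurate.
\end{corollary}

The difficulty lies in inductive freeness. In \cite{MRT} this is taken from the classification of Hoge and R\"ohrle \cite{HR}, which in turn uses the computer search of Barakat and Cuntz \cite{BC}. The certificate found there for $E_8$ occupies at least 300 kilobytes. Cuntz, R\"ohrle and Schauenburg extended the computation to ideal arrangements and asked for a conceptual proof \cite[\S1]{CRS}. We use none of these results, and obtain the following directly.

\begin{theorem}[{cf.\ \cite{BC,CRS}}]\label{thm:weyl}
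All restrictions and all ideal subarrangements of a Weyl arrangement are inductively free.
\end{theorem}

The idea is to attach to a point $x$ the hyperplanes of the roots with $|\beta(x)|\le1$, restricted to the common kernel of the roots with $\beta(x)=1$. When $x$ moves outwards along a suitable ray, hyperplanes disappear one at a time, and each restriction that occurs is of the same kind. Apart from addition-deletion, the only input is the freeness of ideal arrangements, which has a case-free proof \cite{ABCHT}.

Theorem \ref{thm:refl} is a classification, and some case analysis remains. Like \cite{MR,MRT}, we use the classical tables of characteristic polynomials of restrictions. The five groups $H_3,H_4,G_{25},G_{26},G_{32}$ are handled by a counting lemma and two short tables.

\bigskip
The other main result of \cite{MRT} on root systems concerns deformations of Weyl arrangements.

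\begin{theorem}\label{thm:shicat}
For every irreducible root system and every $m\ge1$, the cones over the extended Shi arrangement $\Shi^m$ and the extended Catalan arrangement $\Cat^m$ are flag-accurate. The flags can be cut out by hyperplanes $\alpha=mz$ with $\alpha$ simple.
\end{theorem}

For $\Shi^m$, and for $\Cat^m$ in types $A,B,C$, this is \cite[Thm.~1.14]{MRT}. The remaining cases are \cite[Conj.~1.15]{MRT}. The original proof treats $\Shi^m$ through results of Abe and Terao \cite{AT}, which depend on Yoshinaga's freeness theorem \cite{Yos04}. It treats $\Cat^m$ by three separate inductions over auxiliary families. We need only one bijection and Abe's division theorem, and freeness is part of the conclusion.

Counting lattice points in dilated alcoves is an established method. The case $J=\emptyset$ of our count is due to Athanasiadis \cite{Ath04} for $\Cat^m$, and to Yoshinaga \cite{Yos18} for the use of half-open alcoves with $\Shi^m$. Sommers \cite{Som97} applied such counts to restrictions of Weyl arrangements. Closely related free deformations of these restrictions are constructed by Bernardi and Douvropoulos \cite{BD}, and we claim no priority for the formulas of Proposition \ref{prop:shift} themselves.

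Sections \ref{sec:refl} and \ref{sec:shi} can be read independently. We do not revisit the other results of \cite{MRT}, such as those on restrictions for non-real groups or on graphic and digraphic arrangements. Unexplained terminology follows \cite{OT}.

\section{Preliminaries}

\subsection{Free arrangements}
For $H\in\Ac$ put $\Ac'=\Ac\setminus\{H\}$. Then $\chi(\Ac,t)=\chi(\Ac',t)-\chi(\Ac^H,t)$. The exponents of a free arrangement are the roots of its characteristic polynomial \cite[Thm.~4.137]{OT}.

\begin{theorem}[Terao, {\cite[Thms.~4.46, 4.51]{OT}}]\label{thm:AD}
If $\Ac$ and $\Ac'$ are free, then $\Ac^H$ is free and $\exp(\Ac^H)\subseteq\exp(\Ac')$. Conversely, if $\Ac'$ and $\Ac^H$ are free and this inclusion holds, then $\Ac$ is free, and $\exp(\Ac)$ arises from $\exp(\Ac')$ by adding $1$ to the remaining exponent.
\end{theorem}

Recursively, $\Ac$ is \emph{inductively free} if it is empty, or if for some $H$ both $\Ac'$ and $\Ac^H$ are inductively free and $\exp(\Ac^H)\subseteq\exp(\Ac')$. This holds for all arrangements of rank at most two.

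\begin{theorem}[Abe, {\cite[Thm.~1.1]{Abe16}, \cite[\S1]{Abe14}}]\label{thm:abe}\
\begin{itemize}
\item[(a)] If $\Ac^H$ is free and $\chi(\Ac^H,t)$ divides $\chi(\Ac,t)$, then $\Ac$ is free.
\item[(b)] If $\Cc$ is free with exponents $(1,a,b)$, where $1\le a\le b$, and $K\notin\Cc$, then $|(\Cc\cup\{K\})^K|$ equals $a+1$ or is at least $b+1$.
\end{itemize}
\end{theorem}

\subsection{Root systems}
Let $\Phi\subset V^*$ be an irreducible reduced crystallographic root system of rank $\ell=\dim V$, with positive system $\Phi^+$, base $\Delta$ and Coxeter number $h$. Put $H_\beta=\ker\beta$ and $\Ac(\Phi)=\{H_\beta\mid\beta\in\Phi\}$. For $S\subseteq\Phi$ let
\[
X_S=\bigcap_{\alpha\in S}H_\alpha,\qquad \Phi_S=\Phi\cap\operatorname{span}S .
\]
Every flat is conjugate to some $X_J$ with $J\subseteq\Delta$. An \emph{ideal} is a lower order ideal $I$ of the poset $\Phi^+$.

\begin{theorem}[{\cite[Thm.~1.1]{ABCHT}}]\label{thm:ideal}
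For every ideal $I$, the ideal arrangement $\{H_\beta\mid\beta\in I\}$ is free.
\end{theorem}

\subsection{Tabulated data}\label{ssec:tables}
Reflection arrangements are free. The characteristic polynomials of their restrictions were computed by Orlik and Solomon and are listed in \cite[\S6.4, App.~C]{OT}. We use the following entries, together with those quoted in Lemma \ref{lem:chain}.

\smallskip
(T1) The exponents of $H_3,G_{25},G_{26},G_{32},H_4$ are
\[
(1,5,9),\quad(1,4,7),\quad(1,7,13),\quad(1,7,13,19),\quad(1,11,19,29).
\]
In each case, $\chi(\Ac^H,t)$ has the roots $e_1,\dots,e_{\ell-1}$ for every $H$. Moreover $|\Ac^X|\le e_2+1$ for all two-dimensional flats $X$, with equality for some $X$.

\smallskip
(T2) For the groups in the next table, and every $H$, we have $|\Ac|-|\Ac^H|>e_\ell$. In the first column $r,\ell\ge3$.
\[
\begin{array}{c|cccccc}
 &G(r,r,\ell)&G_{24}&G_{27}&G_{29}&G_{33}&G_{34}\\\hline
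|\Ac|-|\Ac^H|&(\ell-1)r-1&13&29&19&17&41\\
e_\ell&\max\{(\ell-2)r+1,(\ell-1)(r-1)\}&11&25&17&15&37
\end{array}
\]

\begin{lemma}\label{lem:chain}
There is a chain $\emptyset=J_0\subset J_1\subset\dots\subset J_\ell=\Delta$ such that
\[
\chi\bigl(\Ac(\Phi)^{X_{J_k}},t\bigr)=(t-e_1)\cdots(t-e_{\ell-k})\qquad(0\le k\le\ell).
\]
\end{lemma}

\begin{proof}
We give an order on $\Delta$, in Bourbaki's labelling. There is nothing to check for $k\ge\ell-1$, which settles $G_2$. In types $A,B,C$ any order works, since restrictions stay in the same series.

In type $D_\ell$ begin with $\alpha_1,\alpha_3,\dots,\alpha_{2p-1}$, where $p=\lfloor\ell/2\rfloor$. After $k\le p$ steps the restriction is $\Ac(D_{\ell-k})$ together with $k$ coordinate hyperplanes. Its characteristic polynomial has the roots $1,3,\dots,2(\ell-k)-3$ and $\ell-1$ \cite[Prop.~6.82]{OT}, which are the $\ell-k$ smallest exponents. If $\ell$ is odd, take $\alpha_{2p}$ next. We have now reached $\Ac(B_p)$ and may continue in any order.

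In $F_4$ begin with $\alpha_1,\alpha_4$. In $E_\ell$ begin with the first $\ell-2$ of $\alpha_1,\alpha_2,\alpha_5,\alpha_3,\alpha_6,\alpha_8$. The successive types are then
\[
A_1,\quad A_1^2,\quad A_1^3,\quad A_1^2A_2,\quad A_1A_2^2,\quad A_1^2A_2^2,
\]
where in $E_7$ the class $A_1^3$ is the one contained in $E_6$. The corresponding entries of \cite[App.~C]{OT} are the required initial segments of the exponents.
\end{proof}

\section{Flag-accurate reflection arrangements}\label{sec:refl}

\subsection{Weyl arrangements}
Call $x\in V$ \emph{regular} if no root vanishes at $x$. Define
\[
\Bc(x)=\{H_\beta\mid\beta\in\Phi,\ |\beta(x)|\le1\},\qquad
S(x)=\{\beta\in\Phi\mid\beta(x)=1\},\qquad X(x)=X_{S(x)}.
\]
The first lemma is a form of Sommers' theorem on antichains \cite{Som05}. The second is akin to the treatment of roots of equal height in \cite{MR}.

\begin{lemma}\label{lem:base}
If $x$ is regular, then $S=S(x)$ is a base of $\Phi_S$.
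\end{lemma}

\begin{proof}
The difference of two members of $S$ vanishes at $x$, so it is not a root. Hence $S$ has pairwise non-positive inner products. As it lies in an open half-space, it is linearly independent, and is a base of the root system generated by its reflections. Let $p$ be half the sum of the positive coroots of that system. Then $\alpha(p)=1$ for $\alpha\in S$, so $\beta(x)=\beta(p)\in\frac12\ZZ$ for all $\beta\in\Phi_S$.

Let $\Gamma$ be the base of $\Phi_S$ that is positive at $x$, and let $k$ of its members have value $\frac12$. A member of $S$ is either a member of $\Gamma$ of value $1$, or the sum of two adjacent members of value $\frac12$. The Dynkin diagram is a forest, so $k>0$ would give $|S|\le(|\Gamma|-k)+(k-1)$. Since $|S|=|\Gamma|$, we get $k=0$ and $S=\Gamma$.
\end{proof}

\begin{lemma}\label{lem:free}
If $x$ is regular, then $\Bc(x)^{X(x)}$ is free.
\end{lemma}

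\begin{proof}
For disjoint $R,T\subseteq S(x)$ put $\Bc_{R,T}=(\Bc(x)\setminus\{H_\alpha\mid\alpha\in R\})^{X_T}$. We show by induction on $|T|$ that all of these are free.

The set $\{\beta\mid0<\beta(x)\le1\}$ is an ideal in the positive system determined by $x$, and the members of $S(x)$ are maximal in it. So $\Bc_{R,\emptyset}$ is free by Theorem \ref{thm:ideal}.

Let $\alpha\in S(x)\setminus(R\cup T)$. By Lemma \ref{lem:base}, the only hyperplanes of $\Bc(x)$ containing $X_{T\cup\{\alpha\}}$ are the $H_\gamma$ with $\gamma\in T\cup\{\alpha\}$. Hence $\Bc_{R\cup\{\alpha\},T}$ is obtained from $\Bc_{R,T}$ by deleting $X_{T\cup\{\alpha\}}$. Both are free by induction, so the restriction $\Bc_{R,T\cup\{\alpha\}}$ is free by Theorem \ref{thm:AD}.
\end{proof}

Now let $S$ be any set of roots that is a base of $\Phi_S$. Put $X=X_S$, let $p$ be half the sum of the positive coroots of $\Phi_S$, and let
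\[
F=p+X=\{y\in V\mid\alpha(y)=1\text{ for all }\alpha\in S\}.
\]
Call $y\in F$ \emph{generic} if it lies on none of the hyperplanes
\begin{equation}\label{eq:walls}
\{y\in F\mid\beta(y)=j\}\qquad(\beta\in\Phi\setminus\Phi_S,\ j\in\{0,1\}).
\end{equation}
Equivalently, $y$ is regular and $S(y)=S$.

\begin{lemma}\label{lem:slab}
For $Z\in\Ac(\Phi)^X$, the set $U_Z=\{y\in F\mid Z\in\Bc(y)^X\}$ is a closed slab between two hyperplanes of $F$ parallel to $Z$, and $p$ lies in its interior.
\end{lemma}

\begin{proof}
The set $U_Z$ is the union of the parallel slabs $\{|\beta|\le1\}$ in $F$, taken over the roots $\beta$ with $H_\beta\cap X=Z$. Consider one of them, with the sign chosen so that $\beta(p)\ge0$.

If $\beta(p)<1$, its slab has $p$ in its interior. Otherwise $\beta(\alpha^\vee)>0$ for some $\alpha\in S$, because $p$ is a positive combination of these coroots. Then $\beta-\alpha$ is a root. It agrees with $\beta$ on $X$ and with $\beta-1$ on $F$, so its slab belongs to the union and overlaps that of $\beta$. Repeating this, we reach a slab with $p$ in its interior. Thus the union is connected.
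\end{proof}

\begin{proposition}\label{prop:ray}
If $x$ is regular, then $\Bc(x)^{X(x)}$ is inductively free.
\end{proposition}

\begin{proof}
We use induction on the dimension of $X=X(x)$, the case $X=0$ being trivial. Take $S=S(x)$ above, so that $x$ is a generic point of $F$. Small perturbations of $x$ in $F$ do not change $\Bc(x)$. We may therefore assume that $x-p$ lies in no member of $\Ac(\Phi)^X$, and that no point of the ray
\[
\{p+s(x-p)\mid s\ge1\}
\]
lies on two non-parallel hyperplanes \eqref{eq:walls}.

Let $y$ travel outwards along this ray. By Lemma \ref{lem:slab}, the arrangement $\Bc(y)^X$ only decreases, and it is eventually empty. A hyperplane $Z$ is lost just after $y$ reaches the boundary of $U_Z$.

At that point $y$, some root $\beta$ with $H_\beta\cap X=Z$ has $\beta(y)=1$. By the choice of the ray, every $\gamma\in\Phi\setminus\Phi_S$ with $\gamma(y)\in\{0,1\}$ satisfies $H_\gamma\cap X=Z$. Hence $Z$ is the only hyperplane lost at $y$, and $X(y)=Z$. Also $y$ is regular: roots of $\Phi_S$ do not vanish on $F$, and $\gamma(y)=0$ for any other root would put $y$ in the interior of $U_Z$.

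So the restriction of $\Bc(y)^X$ to $Z$ is $\Bc(y)^{X(y)}$, which is inductively free by induction. The arrangements just before and just after the loss of $Z$ belong to generic points of $F$, so they are free by Lemma \ref{lem:free}. Theorem \ref{thm:AD} now gives the required inclusion of exponents. Reading the ray backwards builds $\Bc(x)^X$ inductively from the empty arrangement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Inductive freeness is preserved by products, so let $\Phi$ be irreducible. For $S\subseteq\Delta$, choose a generic $x\in F$ close to $p$. Then $\Bc(x)^{X(x)}=\Ac(\Phi)^{X_S}$ by Lemma \ref{lem:slab}, and Proposition \ref{prop:ray} applies.

By a theorem of Shi \cite{Shi}, every ideal is $\{\beta\in\Phi^+\mid\beta(x)<1\}$ for some regular dominant $x$ with $S(x)=\emptyset$. So the proposition covers ideal arrangements as well.
\end{proof}

\subsection{Five groups of small rank}\label{ssec:small}
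Let $\Bc$ be a non-empty arrangement in a three-dimensional space. If $K\notin\Bc$ and $n=|(\Bc\cup\{K\})^K|$, then
\begin{equation}\label{eq:step}
\chi(\Bc\cup\{K\},e)=\chi(\Bc,e)-(e-1)(e+1-n).
\end{equation}

\begin{lemma}\label{lem:sandwich}
Let $\Cc\subseteq\Dc$ be non-empty $3$-arrangements whose characteristic polynomials have a common root $e>1$, and let $\Cc$ be inductively free. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $|\Dc^K|\le e+1$ for all $K\in\Dc\setminus\Cc$;
\item[(b)] $|(\Cc\cup\{K\})^K|\ge e+1$ for all $K\in\Dc\setminus\Cc$.
\end{itemize}
Then every $\Bc$ between $\Cc$ and $\Dc$ is inductively free with exponents $(1,e,|\Bc|-e-1)$.
\end{lemma}

\begin{proof}
Add the members of $\Dc\setminus\Cc$ in any order. The increments in \eqref{eq:step} all have the same weak sign, and their sum is zero. So $n=e+1$ at every step, and each restriction has exponents $(1,e)$.
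\end{proof}

\begin{proposition}\label{prop:small}
The arrangements of $H_3,G_{25},G_{26},G_{32}$ and $H_4$ are inductively free, and so are their restrictions to hyperplanes.
\end{proposition}

\begin{proof}
By (T1), hypothesis (a) holds with $e=e_2$ for the three arrangements of rank three, and for $\Ac^H$ in the two cases of rank four. Let $\omega$ be a primitive cube root of unity.

\smallskip
\emph{The group $H_3$.} Start with the five mirrors through a fivefold axis. Their dihedral group has an orbit of five further mirrors, each perpendicular to one of the first five. Any two mirrors in this orbit are exchanged by a reflection of the dihedral group, so they meet inside one of the first five. Each addition therefore has a restriction with exponents $(1,4)$, and we reach $(1,4,5)$. Apply Lemma \ref{lem:sandwich}(a) with $e=5$.

\smallskip
\emph{The groups $G_{25}$ and $G_{26}$.} The arrangement of $G_{25}$ is given by
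\begin{equation}\label{eq:hesse}
x_1,\quad x_2,\quad x_3,\quad x_1+\omega^ax_2+\omega^bx_3\qquad(a,b\in\ZZ/3).
\end{equation}
Start with the pencil consisting of $x_3$ and the forms with $a=0$. Add $x_1$ and the three forms with $a=1$. Any two of these four meet inside a member of the pencil, so we reach the exponents $(1,3,4)$. Apply Lemma \ref{lem:sandwich}(a) with $e=4$. Since $\Ac(G_{25})\subset\Ac(G_{26})$, the lemma with $e=7$ then handles $G_{26}$.

\smallskip
In rank four we start from the subarrangement $\Lc$ of a parabolic subgroup of type $G_{25}$ or $H_3$. Its traces on any $H\notin\Lc$ form a copy of the corresponding $3$-arrangement. We call the other members of $\Ac^H$ \emph{new}. When $H$ is added, $d$ denotes the number of new hyperplanes cut on $H$ by its predecessors.

\smallskip
\emph{The group $G_{32}$.} Here $\Lc$ is given by \eqref{eq:hesse}. The other $28$ forms are $x_4$ and, for $a,b,c\in\ZZ/3$,
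\[
P_{ab}=x_4+\omega^ax_1-\omega^bx_2,\quad
Q_{bc}=x_4+\omega^bx_2-\omega^cx_3,\quad
R_{ca}=x_4+\omega^cx_3-\omega^ax_1 .
\]
By Lemma \ref{lem:sandwich}(a) with $e=7$, every restriction that occurs is inductively free with exponents $(1,7,4+d)$.

Two of the $28$ forms cut a new hyperplane exactly when their difference is not proportional to a form in \eqref{eq:hesse}. The partners of $P_{ab}$ in this sense are $x_4$, the three $Q_{bc}$, the three $R_{ca}$, and the four $P_{a'b'}$ with $a'\ne a$, $b'\ne b$. Of these eleven, $x_4$, $P_{a+1,b+1}$ and $P_{a+2,b+2}$ cut the same hyperplane. There are $21-12=9$ new hyperplanes in all, so there is no other coincidence. The same holds cyclically for $Q$ and $R$.

Starting from $\exp(\Lc)=(0,1,4,7)$, add the forms in the following order, where $*$ runs through $\ZZ/3$.
\[
\begin{array}{l|c|c|c}
\text{added}&d&\text{restriction}&\text{resulting exponents}\\\hline
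P_{*0},\ Q_{1*}&0&(1,4,7)&(1,4,6,7)\\
P_{*2}&2&(1,6,7)&(1,6,7,7)\\
R_{0*}&3&(1,7,7)&(1,7,7,9)\\
R_{1*}&5&(1,7,9)&(1,7,9,10)\\
R_{2*}&6&(1,7,10)&(1,7,10,12)\\
Q_{0*}&8&(1,7,12)&(1,7,12,13)\\
P_{*1},\ Q_{2*},\ x_4&9&(1,7,13)&(1,7,13,19)
\end{array}
\]

\smallskip
\emph{The group $H_4$.} Take the roots to be the unit vertices of the $600$-cell, and let $\tau$ be the golden ratio. Fix a root $\theta$, and let $\Lc$ consist of the $15$ mirrors containing $\theta$. The roots at angle $72^\circ$ from $\theta$ form an icosahedron $I$, and those at $60^\circ$ form the dual dodecahedron $D$. Besides these, $13$ mirrors remain. The angles between the roots in $I\cup D$ are as follows.
\begin{itemize}
\item In $I$, vertices at edge distance $1,2,3$ make angles $60^\circ,108^\circ,144^\circ$.
\item In $D$, distances $1,\dots,5$ give $36^\circ,60^\circ,90^\circ,108^\circ,120^\circ$.
\item A vertex of $D$ makes each of $36^\circ,72^\circ,90^\circ,120^\circ$ with three vertices of $I$.
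\end{itemize}
The vector in the span of $\beta,\gamma$ that is orthogonal to $\theta$ is $\beta-\gamma$ if both roots lie in $I$ or both in $D$. It is $\beta-\tau\gamma$ if $\beta\in D$ and $\gamma\in I$. Their span meets the root system in type $A_1^2$, $A_2$ or $I_2(5)$. In these planar systems one sees that the vector fails to be proportional to a root exactly for the angles $90^\circ,120^\circ,144^\circ$. So $d$ is the number of predecessors at one of these angles. For a fixed $\beta$, distinct such roots span distinct planes with $\beta$.

Cut $D$ into four parallel pentagons $D_1,\dots,D_4$, in order, with $D_1$ a face. No two vertices of one pentagon are at distance $3$ or $5$. The vertices of $D_1,\dots,D_4$ have respectively $0,2,5,7$ vertices at these distances in earlier pentagons. Starting from $\exp(\Lc)=(0,1,5,9)$, we use this order.
\[
\begin{array}{l|c|c|c}
\text{added}&d&\text{restriction}&\text{resulting exponents}\\\hline
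\text{one of each opposite pair in }I&0&(1,5,9)&(1,5,6,9)\\
\text{the rest of }I&1&(1,6,9)&(1,6,9,11)\\
D_1&6&(1,9,11)&(1,9,11,11)\\
D_2&8&(1,11,11)&(1,11,11,14)\\
D_3&11&(1,11,14)&(1,11,14,16)\\
D_4&13&(1,11,16)&(1,11,16,19)\\
\text{the last }13&16&(1,11,19)&(1,11,19,29)
\end{array}
\]
We must show that the restrictions are inductively free with the stated exponents. In the first row they are copies of $\Ac(H_3)$. In the second we add to $\Ac(H_3)$ the plane perpendicular to a fivefold axis. It meets the five mirrors through the axis in five lines, and the other ten mirrors in pairs along five more. This gives $(1,6,9)$.

By (T1) and \eqref{eq:step}, we have
\begin{equation}\label{eq:pos}
\chi(\Bc,11)\ge\chi(\Ac^H,11)=0\qquad\text{for all non-empty }\Bc\subseteq\Ac^H .
\end{equation}
Thus adding mirrors to the arrangement $\Ac_0$ reached after the second row cannot increase $\chi(\,\cdot\,,11)$. This value is zero for both $\Ac_0$ and $\Ac$, so every increment is zero. In particular, for $\beta\in D$ the $21$ hyperplanes of $\Cc_\beta=(\Ac_0\cup\{H_\beta\})^{H_\beta}$ have characteristic polynomial $(t-1)(t-9)(t-11)$.

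By Theorem \ref{thm:abe}(b), each of the six new members of $\Cc_\beta$ meets the copy of $\Ac(H_3)$ in $6$ lines or in at least $10$. The rotation of order three fixing $\theta$ and $\beta$ permutes these six freely. So if the value $6$ occurred, it would occur three times. By \eqref{eq:step}, adding those three to $\Ac(H_3)$ would give
\[
\chi(\,\cdot\,,11)\le120-10(6+5+4)<0,
\]
contrary to \eqref{eq:pos}. Hence $\Cc_\beta$ is inductively free by Lemma \ref{lem:sandwich}(b) with $e=9$. Part (a) with $e=11$ now applies to everything between $\Cc_\beta$ and $\Ac^{H_\beta}$. This proves the rows $D_1,\dots,D_4$. As all mirrors are conjugate, it also shows that every $\Ac^H$ is inductively free.

Finally, adding a mirror raises the coefficient of $t^2$ in $\chi$ by the size of the restriction, which is at most $31$. Between $(1,11,16,19)$ and $(1,11,19,29)$ this coefficient rises by $13\cdot31$. So each of the last $13$ restrictions is all of $\Ac^H$.
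\end{proof}

\subsection{Proofs of Theorem \ref{thm:refl} and Corollary \ref{cor:cox}}
Property (iii) implies the other four. Each of the five provides an $H$ such that $\chi(\Ac^H,t)$ divides $\chi(\Ac,t)$, and then $|\Ac|-|\Ac^H|$ is an exponent. By (T2), all five therefore fail for the groups excluded in the theorem.

It remains to prove (iii) for the other groups $G\ne G_{31}$ in the Shephard--Todd list. In rank at most two it is immediate. For Weyl groups it follows from Theorem \ref{thm:weyl} and Lemma \ref{lem:chain}. For $H_3,H_4,G_{25},G_{26},G_{32}$ it follows from Proposition \ref{prop:small} and (T1).

This leaves $G(r,p,\ell)$ with $p<r$, whose arrangement is that of $G(r,1,\ell)$. Add the hyperplanes involving $x_\ell$ one at a time to those not involving it. Each restriction is the arrangement of $G(r,1,\ell-1)$. By induction $\Ac$ is inductively free with exponents $(1,r+1,\dots,(\ell-1)r+1)$, and the coordinate flag shows (iii).

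For the corollary, note that none of the excluded groups is real. For a reducible group, take products of flats from the flags of the factors, increasing the dimensions in the order of the exponents. \qed

\section{Extended Shi and extended Catalan arrangements}\label{sec:shi}

Fix $m\ge1$, and write $[a,b]$ for an interval of integers. The arrangements $\Shi^m$ and $\Cat^m$ consist of the hyperplanes $\beta=k$, for $\beta\in\Phi^+$ and $k\in[1-m,m]$ or $k\in[-m,m]$, respectively. For $J\subseteq\Delta$ put
\[
F_J=\{x\in V\mid\alpha(x)=m\text{ for all }\alpha\in J\}.
\]

\begin{proposition}\label{prop:shift}
For every $J\subseteq\Delta$,
\[
\chi\bigl((\Shi^m)^{F_J},t\bigr)=(t-mh)^{\ell-|J|},\qquad
\chi\bigl((\Cat^m)^{F_J},t\bigr)=\chi\bigl(\Ac(\Phi)^{X_J},t-mh\bigr).
\]
\end{proposition}

\begin{proof}
Let $P\subset V$ be the coweight lattice, let $n\ge1$ be an integer, and put $t=n+mh$. Let $w_J$ be the longest element of the Weyl group of $\Phi_J$. We work with the positive system
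\[
\Pi=-w_J\Phi^+=\Phi_J^+\cup-(\Phi^+\setminus\Phi_J),
\]
whose base contains $J$.

\smallskip
\emph{The bijection.} Regard affine roots as functions $a(x,s)=\beta(x)+ks$ on $V\times\RR$, with $\beta\in\Phi$ and $k\in\ZZ$. Put $\varepsilon(a)=0$ if $\beta\in\Pi$, and $\varepsilon(a)=1$ otherwise. An alcove $C\subset V\times\{1\}$ has simple affine roots $a_0,\dots,a_\ell$, and every affine root positive on $C$ is a sum of these. There is a unique $c_C\in P$ with $a_i(c_C,h)=1$ for all $i$. For the fundamental alcove it is $\rho^\vee$, since the highest root has height $h-1$, and the affine Weyl group transports it to the others. Define
\begin{align*}
P_C&=\{u\in P\mid a_i(u,n)\ge\varepsilon(a_i)\text{ for all }i\},\\
M_C&=\{x\in P\mid a_i(x,t)\ge m+\varepsilon(a_i)\text{ for all }i\}=P_C+mc_C .
\end{align*}
Choose a small vector $v$ on which $\Pi$ is positive. Then $u\in P_C$ means $u/n+v\in C$, so the sets $P_C$ partition $P$. The sets $M_C$ partition
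\[
M=\{x\in P\mid\beta(x)\notin[-m,m-1]+t\ZZ\text{ for all }\beta\in\Pi\}.
\]
Indeed, $x\in M$ says that $x/t$ lies in an alcove $C$ and that $a(x,t)\ge m+\varepsilon(a)$ for all $a$ positive on $C$. The inequalities for the simple $a$ imply the others, since $2m\ge m+1$.

Hence $u\mapsto x=u+mc_C$, for $u\in P_C$, is a bijection $P\to M$. Since $c_{C+\mu}=c_C+h\mu$ for $\mu\in P$, it induces a bijection $P/nP\to M/tP$.

\smallskip
\emph{Keeping track of the walls.} For corresponding points $u$ and $x$ put
\[
\Psi(u)=\{\beta\in\Phi\mid\beta(u)\in n\ZZ\},\qquad
K(x)=\{\beta\in\Pi\mid\beta(x)\in m+t\ZZ\}.
\]
An affine root with $a(x,t)=m$ is positive on $C$, and it is simple, since otherwise $a(x,t)\ge2m$. So $K(x)$ consists of the linear parts of those $a_i$ that vanish at $(u,n)$. In particular it is a linearly independent subset of $\Psi(u)\cap\Pi$.

Conversely, let $\beta\in\Psi(u)\cap\Pi$. The affine root with linear part $\beta$ that vanishes at $(u,n)$ is positive on $C$. It is thus a sum of $a_i$, all of which must vanish at $(u,n)$. Therefore $K(x)$ is the base of $\Psi(u)$ contained in $\Pi$. As the members of $J$ are simple in $\Pi$, we obtain
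\begin{equation}\label{eq:K}
J\subseteq K(x)\iff J\subseteq\Psi(u),\qquad K(x)=J\iff\Psi(u)=\Phi_J .
\end{equation}

\smallskip
\emph{Counting.} Use the simple roots as coordinates on $P$. The points of $F_J$ modulo $t$ that avoid $(\Shi^m)^{F_J}$ are the $x\in P/tP$ with
\[
\alpha(x)\equiv m\quad(\alpha\in J),\qquad
\beta(x)\notin[1-m,m]+t\ZZ\quad(\beta\in\Phi^+\setminus\Phi_J).
\]
For $\beta\in\Phi_J^+$ we then have $\beta(x)\equiv m\h(\beta)\in[m,t-m-1]$ automatically. So these points are exactly the $x\in M/tP$ with $J\subseteq K(x)$. By \eqref{eq:K} there are $n^{\ell-|J|}$ of them.

Such a point also avoids $(\Cat^m)^{F_J}$ exactly when $K(x)\subseteq\Phi_J$, that is, when $K(x)=J$. By \eqref{eq:K}, these points correspond to the points of $X_J$ modulo $n$ that avoid $\Ac(\Phi)^{X_J}$.

For an arrangement with integer equations, the number of points of the complement modulo $q$ is $\chi(q)$ whenever $q$ is large and coprime to all non-zero minors of the matrix of linear parts. This is the finite field method \cite{Ath96}, in the form given by inclusion-exclusion and the Smith normal form. Let $N$ be the product of those minors, which is the same for our three arrangements up to repeated factors. If $h$ is even, the Chinese remainder theorem gives infinitely many $n$ with $n$ and $n+mh$ both coprime to $N$. If $h$ is odd, then $\Phi$ has type $A$, the matrix is totally unimodular, and $N=\pm1$. So both polynomial identities hold at infinitely many $t$.
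\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shicat}]
Let $(J_k)$ be the chain from Lemma \ref{lem:chain}, and put
\[
Y_k=\{(x,z)\in V\times\RR\mid\alpha(x)=mz\text{ for all }\alpha\in J_k\}.
\]
These flats form a complete flag for both cones. Restricting a cone to $Y_k$ gives the cone over the restriction to $F_{J_k}$. By Proposition \ref{prop:shift}, the characteristic polynomials of $(\cc\Shi^m)^{Y_k}$ and $(\cc\Cat^m)^{Y_k}$ are
\[
(t-1)(t-mh)^{\ell-k}\qquad\text{and}\qquad(t-1)\prod_{i=1}^{\ell-k}(t-mh-e_i).
\]
In both cases the polynomial for $k+1$ divides the one for $k$, and the root omitted is a largest one. The restrictions to the line $Y_\ell$ are free, so Theorem \ref{thm:abe}(a) shows successively that all the restrictions are free. Their exponents are the displayed roots, which proves flag-accuracy.
\end{proof}

For $\Shi^m$, and for $\Cat^m$ in types $A,B,C$, any chain $(J_k)$ works. So the cases established in \cite{MRT} need no tables.

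\end{document}
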